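\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{{\mathrm{ac}}}
\newcommand{\sing}{{\mathrm{s}}}
\newcommand{\Leb}{{\mathrm{Leb}}}
\renewcommand{\Re}{{\mathrm{Re}\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Subordinacy via Approximate Eigenvectors]{Subordinacy for Extended CMV Matrices via Approximate Eigenvectors}
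\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Damanik, and Ong that describes the spectral types of an extended CMV matrix in terms of subordinate solutions. A single estimate on approximate eigenvectors is applied twice: to spectral projections for the singular part, and to the resolvent for the absolutely continuous part. The proof needs neither half-line subordinacy theory, nor Weyl functions, nor Poltoratskii's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Subordinacy theory determines the spectral type of a one-dimensional operator by comparing the sizes of the solutions of its eigenvalue equation. The singular spectrum lives where one solution is asymptotically negligible next to the others, and the absolutely continuous spectrum lives where no solution is. Gilbert and Pearson \cite{GP87} discovered this for Schr\"odinger operators on a half-line, and Gilbert \cite{G89} treated the whole line. Khan and Pearson \cite{KP92} obtained the Jacobi version. Remling \cite{R97} and Jitomirskaya and Last \cite{JL99} simplified the half-line theory and made it quantitative, and Simon \cite[Section 10.8]{S05} carried it over to half-line CMV matrices. A textbook account for discrete Schr\"odinger operators is in \cite{DF22}.

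The theorem for extended CMV matrices is due to Guo, Damanik, and Ong \cite{GDO}. They cut the operator into two halves and use Jitomirskaya--Last inequalities, for all boundary conditions, to translate subordinacy into boundary behavior of two Weyl functions. They then reassemble the halves with the Green's function formula of Gesztesy and Zinchenko \cite{GZ06} and distinguish three cases, the last of which requires Poltoratskii's theorem \cite{P94}. For Jacobi matrices on star-like graphs, which include the line, Levi \cite{L22} has a more direct treatment of the singular part. It uses a Schur complement formula, Poltoratskii's theorem, and the half-line theory.

The purpose of this paper is to prove the theorem of \cite{GDO} without cutting the operator. Consider vectors $\phi^\eps$ that satisfy the eigenvalue equation up to a relative error $\eps$ and converge entrywise as $\eps \downarrow 0$. We show that a nonzero limit is subordinate if $\eps\|\phi^\eps\|^2 \to 0$. For the normalized projection of a basis vector onto a spectral arc of radius $\eps$, this condition says exactly that the spectral measure has infinite derivative. That settles the singular part, at both ends at once. The same estimate, applied to a column of the resolvent, settles the absolutely continuous part. Besides the spectral theorem, we quote only the differentiation theorem for measures and the existence of radial limits of Poisson and Cauchy integrals.

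Several of the ingredients are borrowed. Lemma~\ref{l.vp} is a form of the variation of parameters estimate behind \cite{GP87, JL99}, and the way we tie $\eps$ to a length scale comes from \cite{JL99}. The first-order system and the Wronskian are those of \cite{GZ06}. Differentiating spectral projections to obtain generalized eigenfunctions is classical \cite{B68}. For Jacobi matrices, Levi \cite{L24} showed that on the singular spectrum these derivatives are the subordinate solutions, again using Poltoratskii's theorem and the half-line theory. Kiselev and Last \cite{KL00} compared solutions directly with resolvent vectors in order to bound spectral measures from below. What we add is Proposition~\ref{p.key}, and the observation that it yields the whole theorem.

Section~\ref{s.2} states the theorem and a corollary. Section~\ref{s.3} collects the quoted results and the algebra of solutions. The estimate on approximate eigenvectors is in Section~\ref{s.4}, and Sections~\ref{s.5} and~\ref{s.6} prove the theorem and the corollary.

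\section{Setting and Main Result}\label{s.2}

Let $\{\alpha_n\}_{n \in \Z}$ be any sequence in the open unit disk $\D$. Put $\rho_n = (1-|\alpha_n|^2)^{1/2} > 0$, and let the symmetric unitary matrix
\[
\Theta_n = \begin{pmatrix} \overline{\alpha}_n & \rho_n \\ \rho_n & -\alpha_n \end{pmatrix}
\]
act on the coordinates $n, n+1$. The \emph{extended CMV matrix} with these coefficients is the unitary operator on $\ell^2(\Z)$ given by
\[
\CE = \CL\CM, \qquad \CL = \bigoplus_{n \text{ even}} \Theta_n, \qquad \CM = \bigoplus_{n \text{ odd}} \Theta_n .
\]
All three matrices are banded, so they also act on arbitrary sequences.

Write $\Lambda_k$ for the spectral measure of $\CE$ and $\delta_k$. The \emph{canonical spectral measure} is $\Lambda = \Lambda_0 + \Lambda_1$. Its pure point, singular continuous, and absolutely continuous parts are $\Lambda_{\mathrm{pp}}$, $\Lambda_{\mathrm{sc}}$, and $\Lambda_\ac$, and we set $\Lambda_\sing = \Lambda_{\mathrm{pp}} + \Lambda_{\mathrm{sc}}$ and $\Lambda_{\mathrm c} = \Lambda_{\mathrm{sc}} + \Lambda_\ac$. Normalized arc length on $\partial\D$ is denoted by $\Leb$. As usual, a set has measure zero if it is contained in a Borel set of measure zero.

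For $z \in \partial\D$, a \emph{solution} is a sequence $u : \Z \to \C$ with
\begin{equation}\label{e.eve}
\CE u = z u .
\end{equation}
We write $\|\cdot\|$ for the norm of $\ell^2(\Z)$ and, for integers $L \ge 1$,
\[
\|\phi\|_L^2 = \sum_{n=1}^{L} |\phi_n|^2, \qquad \|\phi\|_{-L}^2 = \sum_{n=1-L}^{0} |\phi_n|^2 .
\]

\begin{definition}\label{d.sub}
A nonzero solution $u$ is \emph{subordinate at $\pm\infty$} if $\|u\|_{\pm L}/\|p\|_{\pm L} \to 0$ as $L \to \infty$ for every solution $p$ that is linearly independent of $u$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.2]{GDO}}]\label{t.main}
For an extended CMV matrix $\CE$, define
\begin{align*}
\CP &= \{ z \in \partial\D : \text{some nonzero solution belongs to } \ell^2(\Z) \}, \\
\CS &= \{ z \in \partial\D : \text{some solution is subordinate at both } +\infty \text{ and } -\infty \}, \\
\CA_\pm &= \{ z \in \partial\D : \text{no solution is subordinate at } \pm\infty \},
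\end{align*}
and $\CA = \CA_+ \cup \CA_-$. Then the following hold.
\begin{itemize}
\item[(a)] $\Lambda_{\mathrm{pp}}(\partial\D \setminus \CP) = \Lambda_{\mathrm c}(\CP) = 0$.
\item[(b)] $\Lambda_\sing(\partial\D \setminus \CS) = \Lambda_\ac(\CS) = 0$. Consequently,
\[
\Lambda_{\mathrm{sc}}\big(\partial\D \setminus (\CS \setminus \CP)\big) = (\Lambda_{\mathrm{pp}} + \Lambda_\ac)(\CS \setminus \CP) = 0 .
\]
\item[(c)] $\Lambda_\ac(\partial\D \setminus \CA) = \Lambda_\sing(\CA) = 0$. Furthermore, $\CA$ is an essential support of $\Lambda_\ac$: if $\CA'$ is measurable and $\Lambda_\ac(\partial\D \setminus \CA') = 0$, then $\Leb(\CA \setminus \CA') = 0$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{GDO} the two sums start at $0$ and $-1$, and the squared norms are interpolated linearly between integers. This gives the same notion of subordinacy. Indeed, a nonzero solution cannot vanish at two consecutive sites (see Section~\ref{ss.sol}). So in either convention subordinacy of $u$ forces the norms of $p$ to diverge, and finitely many terms do not matter. Also, an inequality between squared norms that holds at consecutive integers survives linear interpolation.
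\end{remark}

The most common application is the following, stated in \cite[Corollary 2.4]{GDO} in terms of transfer matrices.

\begin{coro}\label{c.bdd}
Let $\CB_\pm$ be the set of $z \in \partial\D$ for which every solution is bounded near $\pm\infty$. Then $\CB_\pm \subseteq \CA_\pm$, and hence $\Lambda_\sing(\CB_\pm) = 0$.
\end{coro}

\section{Preliminaries}\label{s.3}

\subsection{Two Classical Facts}

Let $\mu$ be a finite positive Borel measure on $\partial\D$ with Lebesgue decomposition $d\mu = w \, d\Leb + d\mu_\sing$, and let $\nu$ be a complex Borel measure on $\partial\D$. Put $I_\eps(z) = \{\zeta \in \partial\D : |\zeta - z| \le \eps\}$.

\begin{itemize}
\item[(F1)] Let $\eps \downarrow 0$. If $\nu \ll \mu$, then $\nu(I_\eps(z))/\mu(I_\eps(z))$ tends to the finite limit $\frac{d\nu}{d\mu}(z)$ for $\mu$-a.e.\ $z$. For $\mu_\sing$-a.e.\ $z$, we have $\mu(I_\eps(z))/\eps \to \infty$. See \cite[Corollary 2.14]{M95} and \cite[Theorem 7.15]{R87}.
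\item[(F2)] Let $r \uparrow 1$. For $\Leb$-a.e.\ $z$, the integral $\int (\zeta - rz)^{-1} d\nu(\zeta)$ has a finite limit, and $\int (1-r^2) |\zeta - rz|^{-2} d\mu(\zeta) \to w(z)$. See \cite[Theorems 2.2 and 3.5]{D70} and \cite[Theorem 11.24]{R87}.
\end{itemize}

\subsection{Solutions and Wronskians}\label{ss.sol}

Fix $z \in \partial\D$, and write $\tilde\phi = \CM\phi$ for any sequence $\phi$. Equation \eqref{e.eve} is then equivalent to the system
\[
\Theta_n \begin{pmatrix} u_n \\ u_{n+1} \end{pmatrix} = \begin{pmatrix} \tilde u_n \\ \tilde u_{n+1} \end{pmatrix} \ \ (n \text{ odd}), \qquad
\Theta_n \begin{pmatrix} \tilde u_n \\ \tilde u_{n+1} \end{pmatrix} = z \begin{pmatrix} u_n \\ u_{n+1} \end{pmatrix} \ \ (n \text{ even}).
\]
Since $\rho_n \ne 0$, the $n$th equation can be solved uniquely for either of the pairs $(u_n, \tilde u_n)$, $(u_{n+1}, \tilde u_{n+1})$ in terms of the other. So the solutions form a two-dimensional space, parametrized by $(u_m, \tilde u_m) \in \C^2$ at any one site $m$. Since $\Theta_n$ is unitary, every solution satisfies
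\begin{equation}\label{e.pair}
|\tilde u_n|^2 + |\tilde u_{n+1}|^2 = |u_n|^2 + |u_{n+1}|^2 \qquad (n \in \Z).
\end{equation}

For any sequence $\phi$, let $U_+\phi$ be the solution with the data $(\phi_1, \tilde\phi_1)$ at site $1$, and let $U_-\phi$ be the solution with the data $(\phi_0, \tilde\phi_0)$ at site $0$. The reflection $n \mapsto 1-n$ turns $\CL$ and $\CM$ into the corresponding factors for the coefficients $-\overline{\alpha}_{-n}$. It exchanges $\|\cdot\|_L$ with $\|\cdot\|_{-L}$ and $U_+$ with $U_-$. Statements about $-\infty$ therefore follow from their counterparts at $+\infty$, and we prove only the latter.

Define the Wronskian $W_n(p,\phi) = (-1)^n (\tilde p_n \phi_n - p_n \tilde\phi_n)$. If $p$ is a solution, $\phi$ is any sequence, and $f = (\CE - z)\phi$, then
\begin{equation}\label{e.green}
W_{n+1}(p,\phi) - W_n(p,\phi) =
\begin{cases}
0, & n \text{ odd}, \\
\overline z \, (\tilde p_n f_n + \tilde p_{n+1} f_{n+1}), & n \text{ even}.
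\end{cases}
\end{equation}
To see this, restrict all sequences to $\{n, n+1\}$, so that the left side is $(-1)^{n}(p^\top \tilde\phi - \tilde p^\top \phi)$. For odd $n$, substitute $\tilde p = \Theta_n p$ and $\tilde\phi = \Theta_n\phi$. For even $n$, substitute $p = \overline z \Theta_n \tilde p$ and $\phi = \overline z(\Theta_n\tilde\phi - f)$. In both cases the terms containing $\Theta_n$ cancel, because $\Theta_n^\top = \Theta_n$.

In particular, the Wronskian of two solutions is constant, and it is nonzero exactly when they are independent. Call solutions $a, b$ a \emph{normalized basis} if $W_n(a,b) = 1$. Expanding the right side below shows that, for such a basis and every sequence $\phi$,
\begin{equation}\label{e.cramer}
\phi_n = W_n(a,\phi)\, b_n - W_n(b,\phi)\, a_n .
\end{equation}

\begin{lemma}\label{l.basic}
Let $a, b$ be a normalized basis and let $u$ be a nonzero solution.
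\begin{itemize}
\item[(i)] $\|a\|_L \|b\|_L \ge L/2$ for even $L$. Hence $\|a\|_L\|b\|_L \to \infty$.
\item[(ii)] If $\|u\|_L = o(\|a\|_L + \|b\|_L)$, then $u$ is subordinate at $+\infty$.
\item[(iii)] If $u$ is subordinate at $+\infty$ or at $-\infty$, then $|\tilde u_n| = |u_n|$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Sum $1 \le |\tilde a_n b_n| + |a_n \tilde b_n|$ over $1 \le n \le L$, and use Cauchy--Schwarz and \eqref{e.pair}.

(ii) If $p$ is a solution independent of $u$, then $a$ and $b$ are linear combinations of $u$ and $p$. So $\|u\|_L = o(\|u\|_L + \|p\|_L)$, that is, $\|u\|_L = o(\|p\|_L)$.

(iii) Let $p$ be the complex conjugate of $\tilde u$. Since $\overline{\Theta}_n = \Theta_n^{-1}$, conjugating $\CM u = \tilde u$ and $\CL\tilde u = zu$ gives $\CM p = \overline u$ and $\CL \overline u = zp$. Thus $p$ is a solution. By \eqref{e.pair}, $\|p\|_{\pm L} = \|u\|_{\pm L}$ for even $L$. As $u$ is subordinate, $p$ must be a multiple of $u$, and the factor has modulus one.
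\end{proof}

\section{Approximate Eigenvectors}\label{s.4}

We keep $z \in \partial\D$ fixed, and write $\|\cdot\|'$ for the $\ell^2$ norm over $\Z \setminus \{0,1\}$.

\begin{lemma}\label{l.vp}
For every normalized basis $a,b$, every $\phi \in \ell^2(\Z)$, and every $L \ge 1$,
\[
\|\phi - U_+\phi\|_L \le 2 \|a\|_L \|b\|_L \, \|(\CE - z)\phi\|' .
\]
\end{lemma}

\begin{proof}
Put $\psi = \phi - U_+\phi$ and $f = (\CE - z)\phi = (\CE - z)\psi$. For any solution $p$ we have $W_1(p,\psi) = 0$. Let $1 \le n \le L$, and let $m$ be the largest odd integer with $m \le n$. By \eqref{e.green}, Cauchy--Schwarz, and \eqref{e.pair},
\[
|W_n(p,\psi)| = \Big| \sum_{j=2}^{m} \tilde p_j f_j \Big| \le \|p\|_L \|f\|' .
\]
Now \eqref{e.cramer} gives $|\psi_n| \le (\|a\|_L |b_n| + \|b\|_L |a_n|) \|f\|'$. Take the norm $\|\cdot\|_L$.
\end{proof}

\begin{prop}\label{p.key}
Suppose that $\phi^\eps \in \ell^2(\Z)$, $0 < \eps < 1$, converge entrywise to a sequence $\phi$ as $\eps \downarrow 0$, and that
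\begin{equation}\label{e.hyp}
\|(\CE - z)\phi^\eps\|' \le \eps \|\phi^\eps\|, \qquad \lim_{\eps \downarrow 0} \eps \|\phi^\eps\|^2 = \kappa < \infty .
\end{equation}
Fix a sign. If $\kappa = 0$, or if $z \notin \CA_\pm$, then $U_\pm\phi$ is zero or subordinate at $\pm\infty$.
\end{prop}

\begin{proof}
Choose a normalized basis $a,b$, with $a$ subordinate at $+\infty$ if $z \notin \CA_+$. Let $L \to \infty$ and take $\eps = (\|a\|_L\|b\|_L)^{-1}$, which tends to $0$ by Lemma~\ref{l.basic}(i). By Lemma~\ref{l.vp} and \eqref{e.hyp},
\[
\|U_+\phi^\eps\|_L \le 3\|\phi^\eps\| = \big(3\sqrt\kappa + o(1)\big) \sqrt{\|a\|_L\|b\|_L} .
\]
The data of $\phi - \phi^\eps$ at site $1$ tend to zero, and hence so do the coefficients of $U_+\phi - U_+\phi^\eps$ in the basis $a,b$. Therefore
\[
\frac{\|U_+\phi\|_L}{\|a\|_L + \|b\|_L} \le 3\sqrt\kappa \; \frac{\sqrt{\|a\|_L\|b\|_L}}{\|a\|_L + \|b\|_L} + o(1) .
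\]
The right side tends to $0$ if $\kappa = 0$, and also if $\|a\|_L/\|b\|_L \to 0$. Lemma~\ref{l.basic}(ii) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.5}

For $k \in \{0,1\}$ and $n \in \Z$, let $\Lambda_{n,k}(B)$ be the $n$th entry of $\chi_B(\CE)\delta_k$. This is a complex measure with $\Lambda_{k,k} = \Lambda_k$. We have $\Lambda_{n,k} \ll \Lambda_k$, because $\|\chi_B(\CE)\delta_k\|^2 = \Lambda_k(B)$. Let $w_k$ be the density of the absolutely continuous part of $\Lambda_k$, so that $d\Lambda_\ac = w \, d\Leb$ with $w = w_0 + w_1$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
\textbf{Step 1: $\Lambda_\sing(\partial\D \setminus \CS) = 0$.} Fix $k \in \{0,1\}$. For almost every $z$ with respect to the singular part of $\Lambda_k$, both limits in (F1) hold for $\mu = \Lambda_k$ and all $\nu = \Lambda_{n,k}$. Fix such a $z$, write $I_\eps = I_\eps(z)$, and set
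\[
\phi^\eps = \frac{\chi_{I_\eps}(\CE)\,\delta_k}{\Lambda_k(I_\eps)} .
\]
The entries $\phi^\eps_n = \Lambda_{n,k}(I_\eps)/\Lambda_k(I_\eps)$ converge to a sequence $\phi$ with $\phi_k = 1$. By the spectral theorem and (F1),
\[
\eps\|\phi^\eps\|^2 = \frac{\eps}{\Lambda_k(I_\eps)} \to 0, \qquad \|(\CE - z)\phi^\eps\| \le \eps\|\phi^\eps\| \to 0 .
\]
So $\phi$ is a nonzero solution, and $U_+\phi = U_-\phi = \phi$. Proposition~\ref{p.key} with $\kappa = 0$ shows that $\phi$ is subordinate at both ends. Thus $z \in \CS$.

\medskip

\textbf{Step 2: for $\Leb$-a.e.\ $z$, we have $w(z) = 0$ if and only if $z \notin \CA$.} Fix $z$ such that the limits in (F2) hold for $\mu = \Lambda_0, \Lambda_1$ and all $\nu = \Lambda_{n,k}$. For $k \in \{0,1\}$, set
\[
\phi^\eps = (\CE - rz)^{-1}\delta_k, \qquad r = 1 - \eps .
\]
The entries $\phi^\eps_n = \int (\zeta - rz)^{-1} d\Lambda_{n,k}(\zeta)$ converge to a sequence $\phi$, which depends on $k$. We have $(\CE - z)\phi^\eps = \delta_k - \eps z\phi^\eps$ and
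\[
(1-r^2)\|\phi^\eps\|^2 = \int \frac{1-r^2}{|\zeta - rz|^2} \, d\Lambda_k(\zeta) = 1 + 2\,\Re(rz\phi^\eps_k) .
\]
Hence \eqref{e.hyp} holds with $\kappa = w_k(z)/2$. In the limit we get $\CL\tilde\phi = z\phi + \delta_k$ and
\begin{equation}\label{e.flux}
w_k(z) = 1 + 2\,\Re(z\phi_k) = |\tilde\phi_0|^2 + |\tilde\phi_1|^2 - |\phi_0|^2 - |\phi_1|^2 .
\end{equation}
The second equality holds because the block $\Theta_0$ of $\CL$ is unitary.

Suppose that $w(z) = 0$. Then for both values of $k$ we have $\kappa = 0$, and $\phi_k \ne 0$ by \eqref{e.flux}. For $k = 1$, the solution $U_+\phi$ is therefore nonzero, and it is subordinate at $+\infty$ by Proposition~\ref{p.key}. For $k = 0$, the solution $U_-\phi$ is likewise subordinate at $-\infty$. Thus $z \notin \CA$.

Conversely, suppose that $z \notin \CA$, and let $k \in \{0,1\}$. By Proposition~\ref{p.key}, each of $U_\pm\phi$ is zero or subordinate at $\pm\infty$. Lemma~\ref{l.basic}(iii) gives $|\tilde\phi_1| = |\phi_1|$ and $|\tilde\phi_0| = |\phi_0|$, so $w_k(z) = 0$ by \eqref{e.flux}. Thus $w(z) = 0$.

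\medskip

\textbf{Step 3: conclusion.} The set $\CP$ consists of the eigenvalues of $\CE$. It is countable and contains every atom of $\Lambda$, which gives (a).

By Step 2, $\Lambda_\ac(\partial\D \setminus \CA) = 0$. Since $\CA$ and $\CS$ are disjoint, this and Step~1 give $\Lambda_\ac(\CS) = \Lambda_\sing(\CA) = 0$. The remaining assertion of (b) now follows from (a). Finally, if $\Lambda_\ac(\partial\D \setminus \CA') = 0$, then $w = 0$ almost everywhere outside $\CA'$. By Step 2, $w > 0$ almost everywhere on $\CA$, so $\Leb(\CA \setminus \CA') = 0$. This completes (c).
\end{proof}

\section{Proof of the Corollary}\label{s.6}

\begin{proof}[Proof of Corollary~\ref{c.bdd}]
Let $z \in \CB_+$. Complete any nonzero solution $a$ to a normalized basis $a,b$. Then $\|b\|_L^2 \le CL$ for some $C$, and Lemma~\ref{l.basic}(i) gives $\|a\|_L/\|b\|_L \ge 1/(2C)$ for even $L$. So $a$ is not subordinate at $+\infty$, and $z \in \CA_+$. Reflection gives $\CB_- \subseteq \CA_-$, and Theorem~\ref{t.main}(c) gives the last claim.
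\end{proof}

\begin{thebibliography}{99}

\bibitem{B68} Ju.\ M.\ Berezanskii, \emph{Expansions in Eigenfunctions of Selfadjoint Operators}, Transl.\ Math.\ Monogr.\ 17, Amer.\ Math.\ Soc., 1968.

\bibitem{DF22} D.\ Damanik, J.\ Fillman, \emph{One-Dimensional Ergodic Schr\"odinger Operators, I.\ General Theory}, Grad.\ Stud.\ Math.\ 221, Amer.\ Math.\ Soc., 2022.

\bibitem{D70} P.\ L.\ Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{GZ06} F.\ Gesztesy, M.\ Zinchenko, Weyl--Titchmarsh theory for CMV operators associated with orthogonal polynomials on the unit circle, \emph{J.\ Approx.\ Theory} 139 (2006), 172--213.

\bibitem{G89} D.\ J.\ Gilbert, On subordinacy and analysis of the spectrum of Schr\"odinger operators with two singular endpoints, \emph{Proc.\ Roy.\ Soc.\ Edinburgh Sect.\ A} 112 (1989), 213--229.

\bibitem{GP87} D.\ J.\ Gilbert, D.\ B.\ Pearson, On subordinacy and analysis of the spectrum of one-dimensional Schr\"odinger operators, \emph{J.\ Math.\ Anal.\ Appl.} 128 (1987), 30--56.

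\bibitem{GDO} S.\ Guo, D.\ Damanik, D.\ C.\ Ong, Subordinacy theory for extended CMV matrices, \emph{Sci.\ China Math.} 65 (2022), 539--558. Numbering refers to arXiv:2005.04696.

\bibitem{JL99} S.\ Jitomirskaya, Y.\ Last, Power-law subordinacy and singular spectra, I.\ Half-line operators, \emph{Acta Math.} 183 (1999), 171--189.

\bibitem{KP92} S.\ Khan, D.\ B.\ Pearson, Subordinacy and spectral theory for infinite matrices, \emph{Helv.\ Phys.\ Acta} 65 (1992), 505--527.

\bibitem{KL00} A.\ Kiselev, Y.\ Last, Solutions, spectrum, and dynamics for Schr\"odinger operators on infinite domains, \emph{Duke Math.\ J.} 102 (2000), 125--150.

\bibitem{L22} N.\ Levi, Subordinacy theory on star-like graphs, arXiv:2203.13548.

\bibitem{L24} N.\ Levi, Eigenfunction expansion and the decomposition of Jacobi operators on $\Z$, arXiv:2406.12685.

\bibitem{M95} P.\ Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ.\ Press, 1995.

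\bibitem{P94} A.\ G.\ Poltoratskii, Boundary behavior of pseudocontinuable functions, \emph{St.\ Petersburg Math.\ J.} 5 (1994), 389--406.

\bibitem{R97} C.\ Remling, Relationships between the $m$-function and subordinate solutions of second order differential operators, \emph{J.\ Math.\ Anal.\ Appl.} 206 (1997), 352--363.

\bibitem{R87} W.\ Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{S05} B.\ Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 2: Spectral Theory}, Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ 54, 2005.

\end{thebibliography}

\end{document}
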